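# The Optimal Sale of Recommendations to Competing Firms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform observes a common state, elicits the private types of $n$ players in a linear–quadratic game, and charges them for action recommendations. We maximize its revenue over all mechanisms, allowing types to be non-Gaussian and differently distributed. With at least three players, strong strategic substitutes, and a sufficiently uncertain normal state, we solve the problem exactly. It splits into $n$ single-agent screening problems, and the aggregate action is an explicit function of ironed virtual types. For fixed substitutability, the variance this solution requires is of order $n$, and we locate it up to an additive constant. With complements or weak substitutes, publishing one index of the state and the virtual types is optimal up to a total error $O(1/n)$. The main tool is a martingale construction that turns second-moment conditions into exact obedience.

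## 1 Introduction

A platform that advises competing firms sells a product whose quality depends on the other customers. Its advice to one firm draws on what rivals report, and is worth following only if rivals follow their own advice. Since firms keep control of their actions, they can both misreport and disobey.

Bonatti, Dahleh, and Horel (2023), henceforth BDH, model this problem in a linear–quadratic game. They solve it for identically distributed normal types, among mechanisms that make actions jointly normal with the fundamentals. They observe that this restriction costs revenue, and leave the unrestricted problem open.

The obstacle is obedience. Optimal screening calls for recommendations that are nonlinear in reports. Under joint normality, a recommendation is obeyed as soon as it is uncorrelated with the player's forecast error. Without normality, every possible recommendation contributes its own constraint.

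In this paper, we show how to satisfy all these constraints while prescribing each player's interim action and the realized aggregate action. This yields a counterpart of Myerson's optimal auction for the sale of recommendations.

**Summary of the Results.** Our first contribution is an implementability theorem (Theorem 1). A nonlinear target for the interim and aggregate actions can be implemented only if it satisfies one quadratic inequality. Conversely, it can be implemented exactly if that inequality holds with an explicit margin.

Our second and main contribution is the optimal mechanism under strong substitutes (Theorem 2). We give its value, its payments, and a necessary and sufficient condition for a mechanism to be optimal. The objective can be any weighted average of revenue and industry profit, and no hazard-rate condition is needed. The theorem requires enough variance in the state. Proposition 2 identifies how much, and gives a nearly optimal mechanism below that threshold.

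Our third contribution concerns complements and weak substitutes (Theorem 3). Here the platform announces a single number: the state plus a multiple of the sum of the ironed virtual types. This mechanism is exactly incentive compatible. Its total loss is $O(\mathcal I/n)$, where $\mathcal I$ is the Fisher information of the state, which need not be normal. Full disclosure loses an amount of order one.

**Applications.** In a Cournot market, the optimal platform sends private quantity recommendations whose noise cancels across firms. It can make the market price *fall* when a firm's cost rises. In a large Bertrand market with private demand shifters, a public benchmark with report-dependent fees does almost as well as any system of confidential price recommendations.

**Related Literature.** The model and the treatment of double deviations (Lemma 1) come from BDH. They also suggest that non-Gaussian mechanisms can gain by letting the variance of a recommendation depend on the type, and one of our constructions has this feature. Bergemann, Bonatti, and Smolin (2018) study the sale of information to one buyer. Bonatti, Dahleh, Horel, and Nouripour (2022) study competing buyers with binary actions and dominant strategies. Goltsman and Pavlov (2014) and Dai and Merotto (2026) ask when mediation without transfers can be informative.

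Without elicitation, information design in these games is studied by Bergemann and Morris (2013), Miyashita and Ui (2023), and Smolin and Yamashita (2026). We borrow their moment conditions, the use of affine multipliers on obedience, and noise that cancels in the aggregate. With finitely many players and a multidimensional state, their explicit solutions rely on normality.

Ironing is due to Myerson (1981). Ironing around an endogenous worst-off type follows Lu and Robert (2001) and Loertscher and Wasser (2019). The representation of a distribution as a Brownian integral goes back to Bass (1983), and Eldan, Mikulincer, and Zhai (2020) use such embeddings for Gaussian approximation. Our use of them is to obtain exact obedience. One step adapts the budget-balancing device of d'Aspremont and Gérard-Varet (1979).

**Notation.** We write $\tilde X=X-\mathbb EX$, and $\|X\|_p$ for the $L^p$ norm. The all-ones vector and matrix are $\mathbf 1$ and $J_n$, and $\Phi$ is the standard normal distribution function.

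## 2 Model

### 2.1 Basic Game

Each of $n\ge2$ players chooses $a_i\in\mathbb R$ and receives
$$u_i=-\tfrac12a_i^2+ra_i\sum_{j\ne i}a_j+(\omega+\theta_i)a_i,\qquad r\in\big(-1,\tfrac1{n-1}\big),\quad r\neq0 .$$
This is the game of BDH, with their coefficients $s,t$ absorbed into the state $\omega$ and the types $\theta_i$. Set
$$c=1+r,\qquad \rho=(n-1)r,\qquad m=1-\rho,\qquad M=cI_n-rJ_n,\qquad P=\omega+r\sum_ja_j .$$
The matrix $M$ has eigenvalue $m>0$ on $\mathbf 1$ and $c>0$ on $\mathbf 1^\perp$.

For $r>0$, this is Bertrand competition with demand shifters $\theta_i$. For $r<0$, it is Cournot competition with marginal costs $-\theta_i$. At $r=-\frac12$ the good is homogeneous and $P$ is its price. We call substitutes *strong* if $r<-\frac1{n+1}$, or equivalently $m>2c$.

### 2.2 Information Structure and Mechanism Design

The variables $\omega,\theta_1,\dots,\theta_n$ are independent. The platform observes $\omega$, which has variance $\sigma^2\in(0,\infty)$. Player $i$ observes $\theta_i$, which has distribution $F_i$, density $f_i$, support $\Theta_i$, and variance $\sigma_i^2$. Each $F_i$ is either normal or has a positive Lipschitz density on a compact interval.

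Call a function $\phi$ of $\theta_i$ *$L$-regular* if $\phi\circ F_i^{-1}\circ\Phi$ is $L$-Lipschitz. Since $F_i^{-1}\circ\Phi$ is Lipschitz, every Lipschitz $\phi$ is $L$-regular for some $L$.

By the revelation principle (Myerson, 1982), a mechanism maps the reports and the state to a distribution over private recommendations. It charges each player a payment $p_i$ that depends on their report. We require recommendations to be square integrable, both ex ante and conditional on any one player's report.

A mechanism is *incentive compatible* if no type gains by misreporting, disobeying, or both. It is *feasible* if, in addition, every interim utility $U_i(\theta_i)=\mathbb E[u_i\mid\theta_i]-p_i(\theta_i)$ is nonnegative. For a given $\lambda\in[0,1]$, the platform maximizes
$$W=\sum_i\mathbb E[u_i-\lambda U_i]$$
over feasible mechanisms. This is revenue when $\lambda=1$ and industry profit when $\lambda=0$.

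Let $\mu=M^{-1}\mathbb E[\omega\mathbf 1+\theta]$. In asymptotic statements, we fix a finite set of distributions containing all the $F_i$ and a bound on $\max_i|\mu_i|$. Constants $C$ depend only on these and on any parameters named explicitly.

## 3 Benchmarks

**Complete Information Benchmark.** Full disclosure induces $a=M^{-1}(\omega\mathbf 1+\theta)$. Hence $\mathbb E[\tilde a_i\mid\theta_i]=\big(1+\frac{r\rho}{cm}\big)\tilde\theta_i$.

**Gaussian Benchmark.** For i.i.d. normal types and a normal state, BDH show that the weights symmetric obedient Gaussian rules place on the state and on rivals' types fill an ellipse. Interior points require noise. The inequality $\Sigma\ge0$ below extends this ellipse to nonlinear rules.

## 4 Implementability

### 4.1 Obedience Constraints

A *rule* is a square-integrable random vector $a$, jointly distributed with $(\theta,\omega)$. It is *obedient* if
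$$ca_i=\theta_i+\mathbb E[P\mid a_i,\theta_i]\qquad\text{for all } i.\tag{1}$$
In that case $\mathbb Ea=\mu$ and $\mathbb E[u_i\mid\theta_i]=\frac12\mathbb E[a_i^2\mid\theta_i]$. Let $x_i(\theta_i)=\mathbb E[a_i\mid\theta_i]$. By (1),
$$q_i:=x_i-\mu_i-\tilde\theta_i=r\sum_{j\ne i}\mathbb E[\tilde a_j\mid\theta_i].\tag{2}$$
Thus $q_i$ measures the influence of $i$'s report on rivals. Given a number $\beta$, define the *residual* $\varepsilon$ by
$$a_i=x_i(\theta_i)+\frac1\rho\sum_{j\ne i}q_j(\theta_j)+\beta\tilde\omega+\varepsilon_i.\tag{3}$$

A *target* consists of $\beta\in(0,1/m)$ and centered square-integrable functions $\phi_j(\theta_j)$. A rule *realizes* the target if
$$q_j=-\frac rc\phi_j\ \text{ for all } j,\qquad \sum_j\tilde a_j=n\beta\tilde\omega+\sum_j(\tilde\theta_j-\phi_j).\tag{4}$$
Given the first condition, the second says that $\mathbf 1\cdot\varepsilon=0$. The *slack* of the target is
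$$\Sigma=c\beta(1-m\beta)\sigma^2-\frac1n\sum_j\mathbb E\Big[r\phi_j(\tilde\theta_j-\phi_j)+\frac{\phi_j^2}{n-1}\Big].\tag{5}$$

**Theorem 1.** *If an obedient rule realizes a target, then $n\Sigma=c^2\,\mathbb E|\varepsilon|^2\ge0$. Conversely, let $\omega$ be normal and let every $\theta_j$ and $\phi_j$ be $L$-regular. An obedient rule realizes the target if either*

*(a) $n\ge3$ and $c\beta(1-m\beta)\sigma^2\ge\big(16|r|+\frac2{n-1}\big)L^2$; or*

*(b) $n\ge4$ and $\displaystyle\Sigma\ge3c^2\beta^2\sigma^2+\frac{256\,r^2L^4}{(1+nr\beta)^2\sigma^2}+\frac{8L^2}n$.*

The proof, in Appendix A, is constructive. The platform privately simulates Brownian paths whose endpoints encode the reports and the state. Over each instant, the target is linear in the Brownian increments, so the platform can run a Gaussian rule. The recommendation is the sum of these instantaneous rules.

Such a sum is not obedient in general, because its volatility carries information about rivals' types. We remove that information by shifting exposure to the state across players, keeping total exposure fixed. Noise that sums to zero then makes each player's volatility depend on their own path alone.

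### 4.2 Incentive Compatibility

The following lemma is due to BDH (Section 4.2). Appendix A recalls the argument.

**Lemma 1.** *An incentive-compatible mechanism is obedient, each $q_i$ is nondecreasing, and for every $z\in\Theta_i$,*
$$p_i(\theta_i)=\tfrac12\mathbb E[a_i^2\mid\theta_i]-\int_z^{\theta_i}x_i(s)\,ds-U_i(z).\tag{6}$$
*Conversely, an obedient rule with nondecreasing $q_i:\Theta_i\to\mathbb R$ is incentive compatible with these payments, after modification on a null set of reports.*

## 5 Optimal Mechanisms

We first derive an upper bound and an exact formula for any mechanism's distance from it. We then construct mechanisms that attain or approach the bound. Proofs are in Appendix B.

### 5.1 Structural Properties

Let $\ell\ge\ell_0:=\max\{\frac1{2c},\frac1m\}$. This number serves as the multiplier on obedience. Define
$$\beta=\frac{\ell}{2\ell m-1},\qquad\gamma=\frac{r\rho}{2\ell cm-1-r\rho},\qquad H=2\ell M-I_n.\tag{7}$$
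At $\ell=\ell_0$, the values are as follows.

| | $\ell_0$ | $\beta$ | $\gamma$ |
|---|---|---|---|
| $r<-\frac1{n+1}$ | $\frac1{2c}$ | $-\frac1{2nr}$ | $-\frac rc$ |
| $r\ge-\frac1{n+1}$ | $\frac1m$ | $\frac1m$ | $\frac{r\rho}{c+rm}$ |

In the second row, $c+rm>1$ if $r>0$, and $c+rm\ge c(1+2r)\ge\frac29$ if $r<0$. Hence $\gamma>0$ and $H\succeq0$ for all $\ell\ge\ell_0$.

For $z\in\Theta_i$, define the *virtual type*
$$g_{i,z}=(1+\ell)\tilde\theta_i-\lambda\tilde h_{i,z},\qquad h_{i,z}(\theta_i)=\frac{\mathbf 1\{\theta_i>z\}-F_i(\theta_i)}{f_i(\theta_i)}.\tag{8}$$
Its *ironed* version $\bar g_{i,z}$ is its $L^2(F_i)$ projection onto the nondecreasing functions. We use the standard facts (Barlow et al., 1972; Myerson, 1981) that $\bar g$ is centered and that
$$\mathbb E[q(\bar g-g)]\ge0\ \text{ for nondecreasing } q\in L^2,\ \text{ with equality if } q\text{ is a function of }\bar g.\tag{9}$$

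**Lemma 2.** *There is $z_i\in\Theta_i$ such that $\bar g_i:=\bar g_{i,z_i}$ is Lipschitz and $x_i^*:=\mu_i+\tilde\theta_i+\gamma\bar g_i$ satisfies*
$$x_i^*(z_i)(\theta-z_i)\ge0\qquad\text{for all }\theta\in\Theta_i.$$
*For given $F_i$, $z_i$ stays bounded when $|\mu_i|$ and $\gamma(1+\ell)$ do. The Lipschitz constant stays bounded if $\ell$ does too.*

Thus $z_i$ is the worst-off type under $x_i^*$. Write $g_i=g_{i,z_i}$ and $\tilde z_i=z_i-\mathbb E\theta_i$, and let
$$\overline W(\ell)=\frac{n\beta\ell\sigma^2}2+\frac12\sum_i\Big[(1-\lambda)(\mu_i^2+\sigma_i^2)+\lambda(\mu_i+\tilde z_i)^2+\gamma\,\mathbb E\bar g_i^2\Big].\tag{10}$$

**Proposition 1.** *Every feasible mechanism satisfies*
$$\overline W(\ell)-W=\frac12\mathbb E[\varepsilon\cdot H\varepsilon]+\sum_i\Big(\frac{\|q_i-\gamma\bar g_i\|_2^2}{2\gamma}+\mathbb E[q_i(\bar g_i-g_i)]+\lambda U_i(z_i)\Big),\tag{11}$$
*and every term on the right is nonnegative.*

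From now on $\ell=\ell_0$ unless stated otherwise.

### 5.2 Strong Substitutes

**Theorem 2.** *Let $n\ge3$ and $r<-\frac1{n+1}$, and let $\omega$ be normal. Choose $L$ so that every $\theta_i$ and $\bar g_i$ is $L$-regular, and suppose that*
$$\sigma^2\ge\frac{80\,n^2|r|^3L^2}{(1+r)\big((n+1)|r|-1\big)}.\tag{12}$$
*Then the maximum of $W$ over all feasible mechanisms is attained and equals $\overline W(\ell_0)$. A feasible mechanism is optimal if and only if $\lambda U_i(z_i)=0$ for all $i$ and, almost surely,*
$$x_i=\mu_i+\tilde\theta_i+\frac{|r|}{1+r}\,\bar g_i(\theta_i),\qquad\sum_j\tilde a_j=\frac{\tilde\omega}{2|r|}+\sum_j\big(\tilde\theta_j-\bar g_j(\theta_j)\big).\tag{13}$$
*Payments are given by (6). In particular, the optimal revenue is*
$$\frac{\sigma^2}{8|r|(1+r)}+\frac12\sum_i\Big[(\mu_i+\tilde z_i)^2+\frac{|r|}{1+r}\,\mathbb E\bar g_i^2\Big].$$

Player $i$'s interim action depends on the rivals' number and distributions only through $\mu_i$. Exactly half of each shock to the state passes into $P$. When $\lambda>0$ and $z_i$ is interior, as it is for normal types, an interval around $z_i$ is ironed. All reports in that interval induce the same expected total action by rivals.

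Condition (12) is automatic in large replica markets. If $\rho<-1$ is fixed and $r=\rho/(n-1)$, its right side is $O(1/n)$. For any $\sigma>0$, the solution is therefore exact once $n$ is large enough.

**Example (Cournot Competition).** Let $r=-\frac12$ and $\lambda=1$, let costs be uniform on $[0,1]$, and let $\mu_i\ge2$. Then $z_i$ is the highest-cost type and $\bar g_i=3\tilde\theta_i$. Under (12),
$$x_i=\mu_i+4\tilde\theta_i,\qquad\tilde P=\tfrac12\tilde\omega+\sum_j\tilde\theta_j,\qquad W=\tfrac12\sigma^2+\tfrac n2(\mu_i^2-\mu_i+1).$$
In every optimal mechanism, the price falls one for one with each firm's cost. When a firm reports a higher cost, its rivals expand by more than it contracts. This discourages efficient firms from overstating their costs.

For fixed $r$, we can replace (12) by an essentially sharp condition. Define
$$\sigma_*^2=\frac{4r^2}{1+r}\sum_j\mathbb E\big[\bar g_j(\bar g_j-\tilde\theta_j)\big].$$
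In the example, $\sigma_*^2=n$.

**Proposition 2.** *Fix $r\in(-1,0)$ and let $\omega$ be normal. There is a constant $C$, depending also on $r$, such that for $n\ge C$ we have $n/C\le\sigma_*^2\le Cn$ and:*

1. *If $\sigma^2\ge\sigma_*^2+C$, the conclusions of Theorem 2 hold.*
2. *If $\sigma^2\le\sigma_*^2$, no obedient rule satisfies (13).*
3. *If $\sigma^2\ge C$, then for some $\ell\ge\ell_0$ there is a feasible mechanism with $q_i=\gamma\bar g_i$ and $W\ge\overline W(\ell)-Cn/\sigma^2$.*

Below the threshold, the same formulas with a larger multiplier therefore lose at most $C/\sigma^2$ per player.

### 5.3 Complements and Weak Substitutes

Now let $r\ge-\frac1{n+1}$, so that $|\rho|<1$. Suppose $\omega$ has a density $\nu$ with $\sqrt\nu$ absolutely continuous and finite Fisher information $\mathcal I=4\int((\sqrt\nu)')^2$. For a normal state, $\mathcal I=1/\sigma^2$.

Let $T=(n/\mathcal I)^{1/4}$. If $\theta_j$ is normal, let $\hat\theta_j$ be $\theta_j$ capped at $T$ standard deviations on either side of its mean. Otherwise, let $\hat\theta_j=\theta_j$. The *index mechanism* publishes
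$$S=\omega+\sum_js_j,\qquad s_j=\frac{mr}{c+rm}\big(\bar g_j(\hat\theta_j)-\mathbb E\bar g_j(\hat\theta_j)\big).$$
It recommends the equilibrium of the game in which player $i$ observes $(S,\theta_i)$. It charges (6), normalized so that $\inf U_i=0$.

**Theorem 3.** *Fix $\bar\rho<1$. There is a constant $C$, depending also on $\bar\rho$, with the following property. If $r\ge-\frac1{n+1}$, $|\rho|\le\bar\rho$, and $n\ge C\mathcal I$, then the index mechanism is feasible and*
$$W\ge\overline W(\ell_0)-C\,\mathcal I/n .$$
*In particular, no feasible mechanism improves on it by more than $C\mathcal I/n$.*

The error is summed over all players. It vanishes as the market grows, and also for fixed $n$ as the state becomes diffuse.

To compare with full disclosure, note that $\mathbb E[\tilde\theta_ih_{i,z_i}]=\frac12(\sigma_i^2-\tilde z_i^2)$. By (9),
$$\mathbb E[\bar g_i\tilde\theta_i]\ge\mathbb E[g_i\tilde\theta_i]\ge(\ell+\tfrac12)\sigma_i^2.\tag{14}$$
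Full disclosure has $q_i=\gamma(\ell_0+r/c)\tilde\theta_i$. By (11), (14), and Cauchy–Schwarz, it falls short of the bound by at least $\frac\gamma8\big(\frac{1-r}{1+r}\big)^2\sum_i\sigma_i^2$. For fixed $\rho$, this is bounded away from zero. The index mechanism thus secures a fraction $1-O(\mathcal I/n)$ of the best possible gain over full disclosure.

## 6 Conclusions

Uncertainty about the common state lets a platform screen firms nonlinearly without losing their obedience. Under strong substitutes, enough uncertainty reduces the entire design problem to separate screening problems. Under complements, a public index of the corresponding virtual types is nearly optimal.

Our results below the variance threshold, and under complements or weak substitutes, are approximations with error bounds. The exact optimum in those cases remains open. We also leave open strong substitutes with two players or with a non-normal state.

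## Appendix A. Proofs for Section 4

### A.1 Second Moments

Fix an obedient rule and a number $\beta$. Let $b^j\in\mathbb R^n$ have $j$th coordinate $\tilde\theta_j+q_j$ and all other coordinates $q_j/\rho$. Then (3) reads $\tilde a=\beta\tilde\omega\mathbf 1+\sum_jb^j+\varepsilon$.

By (2), $\mathbb E[\varepsilon_j\mid\theta_j]=\mathbb E[\mathbf 1\cdot\varepsilon\mid\theta_j]=0$. So $\varepsilon$ is orthogonal to every function of $\theta_j$ with values in the span of $\mathbf 1$ and the unit vector $\mathbf e_j$. This includes $b^j$, $Mb^j$, and $\tilde\theta_j\mathbf e_j$.

The vector $Mb^j-\tilde\theta_j\mathbf e_j$ has $j$th coordinate zero and all other coordinates $cmq_j/\rho-r\tilde\theta_j$. Obedience gives $\mathbb E[\tilde a\cdot(M\tilde a-\tilde\omega\mathbf 1-\tilde\theta)]=0$. Writing $\chi=\mathbb E[\tilde\omega\,\mathbf 1\cdot\varepsilon]$ and expanding, we obtain
$$0=n\beta(m\beta-1)\sigma^2+(2m\beta-1)\chi+\sum_j\mathbb E\Big[\frac{cm}{r\rho}q_j^2-q_j\tilde\theta_j\Big]+\mathbb E[\varepsilon\cdot M\varepsilon].\tag{15}$$
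The same orthogonality gives
$$\mathbb E|\tilde a|^2=n\beta^2\sigma^2+2\beta\chi+\sum_j\mathbb E\Big[(\tilde\theta_j+q_j)^2+\frac{q_j^2}{r\rho}\Big]+\mathbb E|\varepsilon|^2.\tag{16}$$

### A.2 Obedience Constraints

*Proof of Theorem 1.* If the rule realizes the target, then $\chi=0$ and $M\varepsilon=c\varepsilon$. Substituting $q_j=-r\phi_j/c$ in (15) gives $n\Sigma=c^2\mathbb E|\varepsilon|^2$. We prove the converse in five steps.

**Step 1: Reformulation.** Put
$$\alpha=\frac{c\beta}{1+nr\beta},\qquad V=(1+nr\beta)^2\sigma^2,\qquad\psi_j=r(\tilde\theta_j-\phi_j).$$
Since $1+nr\beta-c\beta=1-m\beta>0$, we have $\alpha\in(0,1)$ and
$$X:=c\beta(1-m\beta)\sigma^2=\alpha(1-\alpha)V.$$

Let $B^0,\dots,B^n,Z^1,\dots,Z^n$ be independent Brownian motions on $[0,1]$. Realize the prior as $\tilde\omega=\sigma B^0_1$ and $\theta_j=F_j^{-1}(\Phi(B^j_1))$. Given the reports and the state, the platform draws the paths from their conditional law.

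Set $a_i=\mu_i+\tilde\theta_i-\frac rc\phi_i+\frac1cy_i$, so that $ca_i-\theta_i=\mathbb EP+\psi_i+y_i$ whenever $\mathbb Ey=0$. It suffices to construct $y$ such that
$$\sum_iy_i=n\alpha\sqrt V B_1^0-\sum_j\phi_j,\tag{17}$$
$$\mathbb E\Big[\sqrt VB_1^0+\sum_{j\ne i}\psi_j-y_i\ \Big|\ y_i,\theta_i\Big]=0.\tag{18}$$
Indeed, (18) implies $\mathbb E[y_i\mid\theta_i]=0$, which together with (17) gives (4). Then $\tilde P=\sqrt VB^0_1+\sum_j\psi_j$, and (18) is the obedience condition (1).

**Step 2: Construction.** For Lipschitz $G$, Itô's formula gives
$$G(B_1)-\mathbb EG(B_1)=\int_0^1\mathbb E[G'(B_1)\mid B_t]\,dB_t.$$
Hence $\tilde\theta_j=\int_0^1k_j\,dB^j$ and $\phi_j=\int_0^1w_j\,dB^j$, where $k_j,w_j$ are functions of $(t,B^j_t)$ bounded by $L$. Let $\pi_j=rw_j(k_j-w_j)$. Then
$$-2L^2\le\pi_j/r\le L^2/4,\qquad\bar\pi_j:=\mathbb E\int_0^1\pi_j\,dt=\mathbb E[\phi_j\psi_j].\tag{19}$$

Partition the players into at least two blocks. Let $K_i$ be the block of $i$, and let $n_i=n-|K_i|$. Steps 4 and 5 choose bounded processes $v_i$ and $D_i$ with two properties:

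- $v_i$ is a function of $(t,B_t^i)$;
- $D_i$ is a function of $t$ and $(B^j_t)_{j\in K_i\setminus\{i\}}$, and $\mathbb E\int_0^1D_i\,dt=0$.

Define $\alpha_i$ and $N_i$ by
$$\alpha_iV=v_i+\sum_{j\notin K_i}\frac{\pi_j}{n_j}+D_i,\qquad N_i=v_i-\alpha_i^2V-\sum_{j\notin K_i}\frac{w_j^2}{n_j^2},$$
and let $\bar N$ be the average of the $N_i$. Our choices will ensure that, pathwise,
$$\sum_i\alpha_i=n\alpha,\qquad N_i\ge\bar N/2\ \text{ for all } i.\tag{20}$$
Averaging gives $\bar N\ge0$. Since $n\geq3$, it follows that $d_i:=\frac n{n-2}\big(N_i-\frac{\bar N}{n-1}\big)\ge0$. Define $y_i=y_i(1)$, where $y_i(0)=0$ and
$$dy_i=\alpha_i\sqrt V\,dB^0-\sum_{j\notin K_i}\frac{w_j}{n_j}\,dB^j+\Big(\sqrt{d_i}\,dZ^i-\frac1n\sum_j\sqrt{d_j}\,dZ^j\Big).$$
Summing over $i$ gives (17). The term in parentheses has variance rate $(1-\frac2n)d_i+\frac1{n^2}\sum_jd_j=N_i$. Therefore $d\langle y_i\rangle=v_i\,dt$.

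**Step 3: Obedience.** Fix $i$. Enlarge the filtration at time zero by the $\sigma$-field $\mathcal G$ generated by the entire paths $(B^j)_{j\in K_i}$. The other Brownian motions remain Brownian. So $y_i(t)$ and
$$R_t=\sqrt VB_t^0+\sum_{j\notin K_i}\int_0^tr(k_j-w_j)\,dB^j-y_i(t)$$
are square-integrable martingales in the enlarged filtration. By the definition of $\alpha_i$, we have $d\langle y_i,R\rangle=D_i\,dt$.

For $\xi\in\mathbb R$, the process $\mathcal E_t=\exp\big(\mathrm i\xi y_i(t)+\frac{\xi^2}2\int_0^tv_i\big)$ is a bounded martingale, so $\mathbb E[\mathcal E_t\mid\mathcal G]=1$. Since $D_i$ is $\mathcal G$-measurable, the product rule gives
$$\mathbb E\Big[\mathcal E_1\Big(R_1+\sum_{j\in K_i\setminus\{i\}}\psi_j\Big)\ \Big|\ \mathcal G\Big]=\mathrm i\xi\int_0^1D_i\,dt+\sum_{j\in K_i\setminus\{i\}}\psi_j.$$
The right side is centered and independent of the path $B^i$, while $\int_0^1v_i$ is a function of that path. Hence
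$$\mathbb E\Big[e^{\mathrm i\xi y_i}\Big(\sqrt VB_1^0+\sum_{j\ne i}\psi_j-y_i\Big)\ \Big|\ B^i\Big]=0\qquad\text{for all }\xi.$$
Multiply by $e^{\mathrm i\xi'\theta_i}$ and take expectations. Uniqueness of Fourier transforms yields (18).

It remains to ensure (20). Write $\Delta_i=(\alpha_i-\alpha)V$.

**Step 4: Case (a).** Take singleton blocks, $D_i=0$, and $v_i=\alpha V-\pi_i$. Then
$$\Delta_i=\frac1{n-1}\sum_{j\ne i}\pi_j-\pi_i.$$
These sum to zero, and $|\Delta_i|\le\frac94|r|L^2$ by (19). Moreover,
$$N_i=X-\pi_i-2\alpha\Delta_i-\frac{\Delta_i^2}V-\sum_{j\ne i}\frac{w_j^2}{(n-1)^2}.$$
Since $V\ge4X\ge64|r|L^2$, we obtain
$$N_i\ge X-7|r|L^2-\frac{L^2}{n-1},\qquad\bar N\le X+2|r|L^2.$$
Condition (a) now gives $N_i\ge\bar N/2$.

**Step 5: Case (b).** Take two blocks, of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and set
$$v_i=v:=\alpha V-\frac1n\sum_j\bar\pi_j,\qquad D_i=-\frac1{|K_i|-1}\sum_{j\in K_i\setminus\{i\}}(\pi_j-\bar\pi_j).$$
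Then $\sum_i\alpha_iV=nv+\sum_j\pi_j-\sum_j(\pi_j-\bar\pi_j)=n\alpha V$.

Each block has at least $2n/5$ members. Thus (19) gives $|\Delta_i|\le(2+3+\frac94)|r|L^2\le8|r|L^2$, and
$$v\ \ge\ N_i\ \ge\ v-2\alpha^2V-\frac{128r^2L^4}V-\frac{4L^2}n.$$
By (5), $v\ge\Sigma+\alpha^2V$. Since $\alpha^2V=c^2\beta^2\sigma^2$, condition (b) gives $N_i\ge v/2\ge\bar N/2$. ∎

### A.3 Incentive Compatibility

*Proof of Lemma 1.* Suppose obedience holds after every report. Type $\theta$, having reported $\theta'$ and received $a_i$, optimally plays $a_i+\theta-\theta'$. The resulting utility is
$$U_i(\theta')+x_i(\theta')(\theta-\theta')+\tfrac12(\theta-\theta')^2.$$
Truthful reporting is therefore optimal exactly when, at every $\theta'$, $x_i(\theta')-\theta'$ is a subgradient of $U_i(\theta)-\theta^2/2$. This is equivalent to monotonicity of $q_i$ together with (6).

In the converse, obedience, square integrability, or the formula for $x_i$ may fail on a null set of reports. When only $i$ makes such a report $\theta$, recommend $x_i(\theta)$ to $i$ and $(x_i(\theta)-\theta-\mathbb E\omega)/\rho$ to everyone else. This restores all three properties for $i$. The other players assign the event probability zero. ∎

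## Appendix B. Proofs for Section 5

### B.1 Structural Properties

*Proof of Lemma 2.* Drop the index $i$. The function $g_z$ is Lipschitz on each side of $z$; for normal types, this is the Lipschitz property of the Mills ratio on half-lines. Any jump at $z$ is downward. Thus
$$g_z(\theta')-g_z(\theta)\le K(\theta'-\theta)\qquad\text{for }\theta<\theta',$$
with $K$ uniform over bounded $z$ and $\ell$.

Let $G(p)=\int_0^pg_z(F^{-1}(s))\,ds$, and let $\bar G$ be its greatest convex minorant on $[0,1]$. The ironing formula is $\bar g_z=\bar G'\circ F$. At an interior contact point of $G$ and $\bar G$,
$$G'_-\le\bar G'_-\le\bar G'_+\le G'_+\le G'_-,$$
so all four derivatives agree. Elsewhere, $\bar G$ is locally affine. Hence $\bar g_z$ is continuous, equals $g_z$ at contact points, and is locally constant elsewhere. Comparing the first and last contact points in any interval shows that $\bar g_z$ is $K$-Lipschitz.

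The map $z\mapsto g_z$ is continuous in $L^2$, and so is its projection. Together with the Lipschitz bound, this makes
$$\zeta(z)=\mu+z-\mathbb E\theta+\gamma\bar g_z(z)$$
continuous. If $\Theta$ is compact, take the lower endpoint if $\zeta\ge0$ there. Otherwise take the upper endpoint if $\zeta\le0$ there, and a zero of $\zeta$ in the remaining case.

If $F$ is normal, let $A=(1+\ell)\mathbb E|\tilde\theta|$. For $t\le z\le\mathbb E\theta$, integration gives
$$G(F(t))=(1+\ell-\lambda)\,\mathbb E[\tilde\theta\,\mathbf 1\{\theta\le t\}]-\lambda(z-t)F(t)\ge-A/2.$$
The tangent to $\bar G$ at $F(z)$ touches $G$ at some $p\le F(z)\le\frac12$, and is at most $G(1)=0$ at $1$. Its slope $\bar g_z(z)$ is therefore at most $A$. Symmetrically, $\bar g_z(z)\ge-A$ for $z\ge\mathbb E\theta$. Thus $\zeta$ has a zero within $|\mu|+\gamma A$ of $\mathbb E\theta$. ∎

*Proof of Proposition 1.* Subtract $\ell$ times (15) from one half of (16). By (7), the terms in $\chi$ cancel, and
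$$\sum_i\mathbb Eu_i=\frac{n\beta\ell\sigma^2}2+\sum_i\Big(\frac{\mu_i^2+\sigma_i^2}2+\mathbb E\Big[(1+\ell)\tilde\theta_iq_i-\frac{q_i^2}{2\gamma}\Big]\Big)-\frac12\mathbb E[\varepsilon\cdot H\varepsilon].$$
By Lemma 1 and Fubini's theorem,
$$\mathbb EU_i=U_i(z_i)+\mathbb E[x_ih_{i,z_i}]=U_i(z_i)+\frac{\mu_i^2+\sigma_i^2-(\mu_i+\tilde z_i)^2}2+\mathbb E[q_i\tilde h_{i,z_i}].$$
The terms of $W$ involving $q_i$ are therefore
$$\mathbb E\Big[q_ig_i-\frac{q_i^2}{2\gamma}\Big]=\frac\gamma2\mathbb E\bar g_i^2-\frac{\|q_i-\gamma\bar g_i\|_2^2}{2\gamma}-\mathbb E[q_i(\bar g_i-g_i)].\tag{21}$$
This proves (11). Nonnegativity follows from $H\succeq0$, (9), and feasibility. ∎

### B.2 Strong Substitutes

*Proof of Theorem 2.* At $\ell_0$ we have $H=\gamma J_n$ and $\beta=\frac1{2n|r|}<\frac1m$. By (9) and (11), a feasible mechanism attains $\overline W(\ell_0)$ exactly when it realizes the target $(\beta,\bar g)$ and $\lambda U_i(z_i)=0$ for all $i$. Realizing this target is condition (13).

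By (12), and since $\frac2{n-1}\le\frac4{n+1}<4|r|$,
$$c\beta(1-m\beta)\sigma^2=\frac{c\big((n+1)|r|-1\big)}{4n^2r^2}\,\sigma^2\ge20|r|L^2\ge\Big(16|r|+\frac2{n-1}\Big)L^2.$$
Theorem 1(a) provides an obedient rule realizing the target. Each $q_i=\gamma\bar g_i$ is nondecreasing, so Lemma 1 implements the rule with $U_i(z_i)=0$. Finally, $U_i(\theta)=\int_{z_i}^\theta x_i^*\ge0$ by Lemma 2. ∎

*Proof of Proposition 2.* By Lemma 2, $L$ is bounded. Inequality (14) holds for every $\ell\geq\ell_0$ and gives
$$\mathbb E[\bar g_j(\bar g_j-\tilde\theta_j)]\ge\mathbb E[\tilde\theta_j(\bar g_j-\tilde\theta_j)]\ge(\ell_0-\tfrac12)\sigma_j^2>0.$$
Hence $n/C\le\sigma_*^2\le Cn$. The slack of the target $(\beta,\bar g)$ satisfies
$$n\Sigma=\frac c{4|r|}(\sigma^2-\sigma_*^2)-\frac{c^2\sigma^2}{4nr^2}-\frac1{n-1}\sum_j\mathbb E\bar g_j^2.$$
This is negative when $\sigma^2\le\sigma_*^2$, which proves part 2.

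If $\sigma^2=\sigma_*^2+y$ with $y\ge0$, condition (b) of Theorem 1 holds whenever $y\ge C_1(1+y/n)$, for a suitable constant $C_1$. This is true for $n,y\ge2C_1$. Part 1 then follows as in Theorem 2.

For part 3, we may assume $\sigma^2\le Cn$, by part 1. For $\ell\ge\ell_0$, let $\Sigma(\ell)$ be the slack of the target with $\beta$ as in (7) and $\phi_j=c\gamma\bar g_j/|r|$.

*The slack is positive for large $\ell$.* The numbers $\beta$, $\gamma$, and $\gamma\ell$ decrease in $\ell$, so the $z_j$ are bounded uniformly in $\ell$ and $n$. Since projections are nonexpansive, $\|\bar g_j-\ell\tilde\theta_j\|_2\le C$. By (7), $c\gamma\ell/|r|=\frac12+O(\frac1n+\frac1\ell)$. Thus $\|\phi_j-\tilde\theta_j/2\|_2\le C(\frac1n+\frac1\ell)$, and
$$\Sigma(\ell)\ge\frac{|r|}4\min_j\sigma_j^2-C\Big(\frac1n+\frac1\ell\Big).$$
Fix $\ell_1$ such that $\Sigma(\ell_1)$ is bounded away from zero for large $n$.

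*The slack is continuous in $\ell$.* For centered nondecreasing $q$, let
$$\Psi_\ell(q)=\mathbb E\Big[(1+\ell)\tilde\theta_jq-\frac{q^2}{2\gamma}\Big]-\lambda\sup_z\mathbb E[(\mu_j+\tilde\theta_j+q)h_{j,z}].$$
At $q^\ell=\gamma\bar g_j$, the supremum is attained at $z_j$ by Lemma 2. So (21) gives
$$\Psi_\ell(q)\le\Psi_\ell(q^\ell)-\frac{\|q-q^\ell\|_2^2}{2\gamma}.$$
Apply this at $q=q^{\ell'}$, interchange $\ell$ and $\ell'$, and add. The suprema cancel, leaving $\|q^\ell-q^{\ell'}\|_2^2=O(|\ell-\ell'|)$ on $[\ell_0,\ell_1]$.

*Conclusion.* On this interval, $L$ is bounded and $n|r|\beta\le\frac12$. Since $\sigma^2\le Cn$, the right side of condition (b) is at most $\eta:=C_2/\sigma^2$. If $\Sigma(\ell_0)\ge\eta$, the bound $\overline W(\ell_0)$ is attained.

Otherwise, for large $\sigma^2$, some $\ell\in[\ell_0,\ell_1]$ has $\Sigma(\ell)=\eta$. Implement its target by Theorem 1(b) and Lemma 1, with $U_i(z_i)=0$. The only remaining term in (11) is
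$$\tfrac12(2\ell c-1)\,\mathbb E|\varepsilon|^2=\frac{(2\ell c-1)\,n\eta}{2c^2}\le\frac{Cn}{\sigma^2}.\qquad∎$$

### B.3 Complements and Weak Substitutes

*Proof of Theorem 3.* Let $\eta=\sqrt{\mathcal I/n}=T^{-2}$, which we may take to be small. The numbers $c$, $m$, and $c+rm$ are bounded above and away from zero, and $|r|,\gamma\le C/n$. By Lemma 2, the $z_j$ and the Lipschitz constants of the $\bar g_j$ are bounded. Hence the caps do not affect $z_j$, and
$$\|s_j\|_\infty\le CT|r|,\qquad\|s_j\|_4+|s_j(z_j)|\le C|r|,\qquad\|\bar g_j(\theta_j)-\bar g_j(\hat\theta_j)\|_2\le C\eta.\tag{22}$$
We also use the standard bound on translations,
$$\int\big(\sqrt{\nu(y-t)}-\sqrt{\nu(y-t')}\big)^2dy\le\frac{\mathcal I}4(t-t')^2.\tag{23}$$

**Step 1: An approximate equilibrium.** Let $a_i^\circ=\mu_i+\tilde\theta_i-s_i+\tilde S/m$. Its best-response error is
$$e_i=(Ma^\circ)_i-\omega-\theta_i=\sum_{j\ne i}(cs_j-r\tilde\theta_j).$$
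Let $G=\sum_{j\ne i}s_j$ and $d_i=\mathbb E[e_i\mid S,\theta_i]=\mathbb E[e_i\mid\omega+G]$. Conditioning first on $(\omega,\hat\theta)$ shows that $\|d_i\|_\infty\le CT$.

Let $\bar\nu$ be the density of $\omega+G$, and let $(e_i',G')$ be an independent copy of $(e_i,G)$. Since $\mathbb Ee_i=0$,
$$d_i(y)\bar\nu(y)=\tfrac12\mathbb E\big[(e_i-e_i')\big(\nu(y-G)-\nu(y-G')\big)\big].$$
Factoring the difference of squares and applying Cauchy–Schwarz gives
$$d_i(y)^2\bar\nu(y)\le\mathbb E\Big[(e_i-e_i')^2\big(\sqrt{\nu(y-G)}-\sqrt{\nu(y-G')}\big)^2\Big].$$
Both $e_i$ and $G$ are sums of independent centered terms, so by (22) their $L^4$ norms are at most $C/\sqrt n$. Integrating in $y$ and using (23), we obtain $\|d_i\|_2^2\le C\mathcal I/n^2$.

**Step 2: The exact equilibrium.** The profile $a=a^\circ+\delta$ is an equilibrium exactly when
$$\delta_i=-d_i+r\sum_{j\ne i}\mathbb E[\delta_j\mid S,\theta_i].$$
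This map is a contraction of modulus $|\rho|\le\bar\rho$ in the norm $\max_i\|\delta_i\|_p$, for $p=2$ and $p=\infty$. By independence, it preserves profiles in which each $\delta_i$ is a function of $(S,s_i)$. Its unique fixed point therefore has this form and satisfies
$$\|\delta_i\|_2\le C\sqrt{\mathcal I}/n,\qquad\|\delta_i\|_\infty\le CT.$$
Choose Borel versions that obey the second bound everywhere.

**Step 3: Truthful reporting.** Fix $j\ne i$. For $t$ in the range of $s_i$, define
$$D_{ij}(t)=\mathbb E\,\delta_j(\omega+t+G,s_j),\qquad N(t)=\|\delta_j(\omega+t+G,s_j)\|_2.$$
Note that $N(t)$ is the norm of $\delta_j(y,s_j)\sqrt{\nu(y-t-G)}$ in $L^2(dy\otimes F_{-i})$. So (23), the triangle inequality, and Cauchy–Schwarz give
$$|N(t)-N(t')|\le CT\sqrt{\mathcal I}\,|t-t'|,$$
$$|D_{ij}(t)-D_{ij}(t')|\le\big(N(t)+N(t')\big)\tfrac{\sqrt{\mathcal I}}2\,|t-t'|.$$
We have $\mathbb EN(s_i)^2=\|\delta_j\|_2^2$, and the range of $s_i$ has length at most $CT/n$. Hence $\sup N\le CT^2\sqrt{\mathcal I}/n$. The average $\bar D_i=\frac1{n-1}\sum_{j\ne i}D_{ij}$ thus has Lipschitz constant at most $CT^2\mathcal I/n=C\eta$.

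By (2),
$$q_i=\rho\big(s_i/m+\bar D_i(s_i)\big).$$
For small $\eta$, the expression in parentheses increases in $s_i$. Since $\rho s_i$ is nondecreasing in $\theta_i$, so is $q_i$. Lemma 1 gives incentive compatibility. Moreover, $s_i$ is a function of $\bar g_i(\theta_i)$, so $\mathbb E[q_i(\bar g_i-g_i)]=0$ by (9).

**Step 4: The loss.** The variable $\bar D_i(s_i)$ is centered, because $q_i$ and $s_i$ are. By (22), its $L^2$ norm and its absolute value at $\theta_i=z_i$ are at most $C\eta|r|$. Using (22) again,
$$\|q_i-\gamma\bar g_i\|_2+|q_i(z_i)-\gamma\bar g_i(z_i)|\le C\gamma\eta.$$
The residual in (3) is
$$\varepsilon_i=\delta_i-\rho\bar D_i(s_i)-\sum_{j\ne i}\bar D_j(s_j).$$
The terms of the last sum are independent and centered, so $\mathbb E|\varepsilon|^2\le C\mathcal I/n$.

Finally, incentive compatibility and Lemma 2 give
$$U_i(\theta)\ge U_i(z_i)+\big(x_i(z_i)-x_i^*(z_i)\big)(\theta-z_i)+\tfrac12(\theta-z_i)^2.$$
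Thus $U_i$ is bounded below, and the normalization $\inf U_i=0$ yields
$$U_i(z_i)\le\tfrac12\big(x_i(z_i)-x_i^*(z_i)\big)^2\le C\gamma^2\eta^2.$$
Since $\|H\|\le C$ and $n\gamma\le C$, the right side of (11) is at most $C\mathcal I/n$. ∎
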